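\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Exa}[equation]{Example}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
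\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MUP}{\mathit{MUP}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cK}{\mathscr K}
\newcommand{\cP}{\mathscr P}
\newcommand{\cX}{\mathcal X}
\newcommand{\spe}{\rightsquigarrow}

\begin{document}

\title{The spectrum of excisive functors with arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the thick tensor ideals of compact $d$-excisive functors from any rigid stable symmetric monoidal $\infty$-category to any rigidly-compactly generated one. Arone, Barthel, Heard and Sanders treated functors on finite spectra and left other sources open. The ideals correspond to sequences of ideals in the Goodwillie layers that are compatible with the Tate diagonals of abelian $p$-groups. We evaluate this condition for a class of ring spectra which contains the sphere, complex bordism, real and complex $K$-theory, and every ordinary commutative ring. For these, the layers of the Balmer spectrum are glued by letting isomorphisms of formal groups degenerate to isogenies.
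\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The polynomials of Goodwillie's calculus \cite{Goo03} are the $d$-excisive functors. When $\cC$ and $\cD$ are stable and symmetric monoidal, the reduced $d$-excisive functors form a tensor triangulated (``tt'') category $\Exc_d(\cC,\cD)$ under Day convolution, and one can try to classify its compact objects by the thick ideals they generate.

Arone, Barthel, Heard and Sanders \cite{ABHS} solved this problem for $\cC=\Sp^c$ and $\cD=\Sp$. At a prime $p$, their main theorem says that an ideal is determined by the chromatic types $f(1),\dots,f(d)$ of its derivatives. A function $f$ occurs exactly when
\begin{equation}\label{eq:ABHS}
f(k)\le f(l)+1\quad\text{whenever $k$ is a sum of $l$ powers of $p$.}
\end{equation}
They also treat the target $\Mod_{\bZ}$, and find the set of primes for a general target. They leave open the problem of changing the source, which they expect to need new ideas. This problem includes polynomial functors on the perfect complexes over a ring.

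We allow both categories to be arbitrary. Let $\cC$ be a small idempotent-complete rigid stable symmetric monoidal $\infty$-category, and let $\cD$ be a rigidly-compactly generated one. The $k$-th derivative $\partial_k$ of a compact functor lies in
\[
\cA_k=\cC^{\otimes k}\otimes\cD^c .
\]
For a subgroup $A\le\Sigma_k$ with $l$ orbits there is a \emph{Tate diagonal} $\Delta_A\colon\cA_l\to\cA_k^{\tau A}$. Its target is the category of $A$-equivariant objects modulo those induced from proper subgroups. These functors control the classification in general.

For module categories we can replace them by algebraic geometry. Let $R$ and $S$ be commutative ring spectra that are \emph{embeddable} (Definition~\ref{def:embeddable}). Examples are
\[
\bS,\quad \bS[t_1,\dots,t_n],\quad MU,\quad ku,\quad KU,\quad ko,\quad KO,\quad\text{and every commutative ring.}
\]
Let $\MUP$ be periodic complex bordism and put $\tilde R=\MUP\otimes R$; for $ko$ and $KO$, first pass to $ku$ and $KU$. A ring map $x\colon\pi_0\tilde R\to V$ determines a formal group law $F_x$. A \emph{cycle} $z$ over $V$ consists of ring maps $s\colon\pi_0\tilde S\to V$ and $x_1,\dots,x_l\colon\pi_0\tilde R\to V$, and homomorphisms $f_i\colon F_s\to F_{x_i}$.

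Over a field, a cycle with invertible $f_i$ defines a prime of $\cA_l=\Perf(R^{\otimes l}\otimes S)$. If the field is perfect and the $f_i$ are merely nonzero, write $f_i=g_i^{q_i}$ with $g_i$ invertible, and count $(x_i^{1/q_i},g_i)$ with multiplicity $q_i$. This defines a prime $[z]$ of $\cA_k$, where $k=\sum q_i$ is the \emph{degree} of $z$. A \emph{degeneration} is a cycle over a valuation ring with algebraically closed fraction field, whose special fibre $z_0$ has degree at most $d$. Its generic fibre $z_\eta$ may have smaller degree.

\begin{MainThm}
Let $d\ge1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For all $\cC$ and $\cD$, taking derivatives gives a bijection from the tt-ideals of $\Exc_d(\cC,\cD)^c$ to the sequences $(\cI_k\subseteq\cA_k)_{1\le k\le d}$ of $\Sigma_k$-invariant tt-ideals with the following property. For every $k$ and every abelian $A\le\Sigma_k$ of prime power order, with $l$ orbits, the functor
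\[
\Delta_A\colon\cA_l\longrightarrow(\cA_k/\cI_k)^{\tau A}
\]
annihilates $\cI_l$.
\item Let $\cC=\Perf(R)$ and $\cD=\Mod_S$ with $R$ and $S$ embeddable. Then a sequence has this property if and only if $Y=\coprod_k\supp(\cI_k)$ satisfies
\[
[z_\eta]\in Y\ \Longrightarrow\ [z_0]\in Y\qquad\text{for every degeneration $z$.}
\]
\end{enumerate}
\end{MainThm}

The two parts are Theorems~\ref{thm:general} and~\ref{thm:isogeny}. For $R=S=\bS$ they give back \eqref{eq:ABHS}. The powers of $p$ are the degrees of the isogenies $f_i$, and the shift by one is the rise in height that a formal group needs in order to acquire a torsion point.

\subsection*{Further details}

The underlying set of the spectrum is a union of symmetric powers (Proposition~\ref{prop:set}).

\begin{ThmAlpha}
The space $\Spc(\Exc_d(\cC,\cD)^c)$ is the disjoint union of $d$ locally closed subspaces $\Spc(\cA_k)/\Sigma_k$, $1\le k\le d$.
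\end{ThmAlpha}

For ordinary rings, both the layers and their gluing can be described without homotopy theory (Theorem~\ref{thm:rings}). Let $\Xi$ be the graded ring that carries the universal additive power series $u+\beta_1u^2+\beta_2u^3+\cdots$, with $|\beta_j|=2j$.

\begin{ThmAlpha}
Let $R$ and $S$ be any commutative rings. The tt-ideals of $\Exc_d(\Perf(R),\Mod_S)^c$ correspond to the sequences of $\Sigma_k$-invariant Thomason subsets
\[
Y_k\subseteq\Spec^h\bigl((R\otimes_\bZ\Xi)^{\otimes k}\otimes_\bZ S\bigr),\qquad 1\le k\le d,
\]
whose union is closed under degenerations of additive power series.
\end{ThmAlpha}

Here the tensor products are underived. Over the sphere, all the constraints come from cyclic groups. Over $\bF_p$, elementary abelian groups of every rank impose new ones (Example~\ref{exa:rank}).

\subsection*{Outline of the proof}

The conditions in (1) are necessary by the universal property of $\Exc_d$. For sufficiency, we show that every specialization between two layers passes through the Tate category of an abelian $p$-group, even after tensoring with $\MUP$. The Tate construction does not commute with this base change. We deal with this by extracting a uniform exponent from the proof of the nilpotence theorem.

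For (2), this descent result and an embedding theorem reduce us to $\MUP$-algebras with polynomial homotopy. There the Tate diagonal is a multiplicative norm, so a prime of the Tate category produces a degeneration. Conversely, given a degeneration, we take $A$ dual to the group generated by the kernels of the $f_i$. We then solve a system of equations which deforms the Frobenius, and realize the solution by a module over the Tate ring.

\subsection*{Earlier work and scope}

The inductive strategy is that of \cite{BS17,ABHS}. Proposition~\ref{prop:gluing} refines, in our setting, the Tate intermediate value theorem of Balmer and Sanders \cite{BS25}; see also the splitting criterion in \cite{PSW22}. The Tate diagonal is modelled on that of Nikolaus and Scholze \cite{NS18}. The link between power operations and isogenies is due to Ando \cite{And95} and Ando--Hopkins--Strickland \cite{AHS04}, building on \cite{Lub67,Qui71}.

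Since \cite{ABHS}, Barthel, Hilman and Konovalov \cite{BHK26} have given a monoidal description of excisive functors on finite spectra as Mackey functors. The spectrum of finite $G$-spectra has also been computed for every finite group \cite{BHLM26,OAI26}. Burklund, Hausmann, Levy and Meier reduce to abelian groups through complex bordism, using \cite{MNN19} and a descent theorem of Burklund. Section~\ref{sec:tate} plays the same auxiliary role here. We do not use these three papers.

Part (1) takes the spaces $\Spc(\cA_k)$ as input, as \cite{ABHS} takes the thick subcategory theorem \cite{HS98}. Some such input is unavoidable, since for $d=1$ the category is $\cA_1$. We do not prove (2) for all ring spectra, and we do not treat non-rigid sources such as finite spaces.

\subsection*{Notation and conventions}

A \emph{2-ring} is a small idempotent-complete rigid stable symmetric monoidal $\infty$-category. Ideals are thick tensor ideals; they are automatically radical. Quotients are idempotent-completed. Commutative ring spectra are $\mathbb E_\infty$. We write $\Spc(T)=\Spc(\Perf T)$ and $\cK_\MUP=\cK\otimes\Perf(\MUP)$. The relation $P\spe Q$ means $Q\in\overline{\{P\}}$, that is, $Q\subseteq P$. The symbol $M/(a_1,\dots,a_m)$ denotes an iterated cone, and an infinite iterated cone is the colimit of the finite ones. Regular sequences may be indexed by any ordinal.

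We use the following facts about a 2-ring $\cK$.
\begin{enumerate}[label=(B\arabic*)]
\item Ideals correspond to Thomason subsets of $\Spc(\cK)$, and $\Spc(\cK/\cJ)$ is the complement of $\supp\cJ$ \cite{Bal05}. A subset is Thomason if and only if it is specialization closed and has proconstructible complement \cite{DST19}.
\item If an ideal is disjoint from a $\otimes$-multiplicative class of objects, then so is some prime containing it \cite[Lemma~2.2]{Bal05}.
\item There is a natural spectral map $\rho\colon\Spc(\cK)\to\Spec\pi_0\hom(\unit,\unit)$, as well as a graded version. Killing the cones of endomorphisms of $\unit$ inverts them on all mapping spectra \cite{Bal10}.
\item If a tt-functor out of $\cK$ has a right adjoint $U$, the image of the map on spectra is $\supp U(\unit)$. If a tt-functor is faithful, the map on spectra is onto \cite[Theorems~1.7 and~1.3]{Bal18}.
\end{enumerate}

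\part{Categorical foundations}

\section{Derivatives and Tate diagonals}

\begin{Cons}\label{cons:universal}
For a small stable $\infty$-category $\cC$, let $\cP_d(\cC)=\Exc_d(\cC^{\mathrm{op}},\Sp)^c$, and let $\mathsf y\colon\cC\to\cP_d(\cC)$ send $x$ to $P_d\Sigma^\infty\Map(-,x)$. Reduced $d$-excisive presheaves are closed under colimits. They form the localization of all presheaves that kills the presheaf represented by $0$ and the total cofibres of representable strongly cocartesian $(d+1)$-cubes. So $\mathsf y$ is the universal reduced $d$-excisive functor from $\cC$ to an idempotent-complete stable $\infty$-category. Hence $\cP_d$ is functorial in exact functors. It preserves filtered colimits, because a strongly cocartesian cube in a filtered colimit comes from some stage.

Suppose $\cC$ is a 2-ring. The objects that we killed are stable under Day convolution with representables. Thus $\cP_d(\cC)$ is symmetric monoidal, and $\mathsf y$ is also universal among symmetric monoidal reduced $d$-excisive functors. The generators $\mathsf y(x)$ are dualizable, so $\cP_d(\cC)$ is a 2-ring. Using the duality $\cC^{\mathrm{op}}\simeq\cC$ and tensoring the presentation above with $\cD$, we find that $\Exc_d(\cC,\cD)$ is rigidly-compactly generated, with compact objects
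\[
\cE_d:=\Exc_d(\cC,\cD)^c\simeq\cP_d(\cC)\otimes\cD^c .
\]
\end{Cons}

\begin{Def}
For $k\le d$, the $k$-excisive functor $x\mapsto x^{\boxtimes k}$ induces an exact functor $\cP_d(\cC)\to\cC^{\otimes k}$, natural in exact functors of $\cC$. When $\cC$ is a 2-ring we obtain tt-functors
\[
\partial_k\colon\cE_d\to\cA_k\qquad\text{and}\qquad\hat\partial_k\colon\cE_d\to\cA_k^{h\Sigma_k},
\]
the second lifting the first. Put $\cX=\Spc(\cE_d)$ and $\varphi_k=\Spc(\partial_k)$. The \emph{$k$-th layer} $\cX_k$ is the image of $\varphi_k$.
\end{Def}

Identify $\Ind\cA_k$ with the functors $\cC^{\times k}\to\cD$ that are exact in each variable. By the Yoneda lemma, the right adjoint of $\partial_k$ is restriction to the diagonal. So $\partial_k$ is the multilinearized cross-effect, which is Goodwillie's derivative.

\begin{Lem}\label{lem:top}
The functor $\partial_d\colon\cE_d\to\cA_d$ has a two-sided adjoint $\kappa$, and the counit identifies $\hat\partial_d\kappa(a)$ with the object coinduced from $a$. Moreover $P_{d-1}$ induces an equivalence $\cE_d/\langle\kappa\unit\rangle\simeq\cE_{d-1}$, compatibly with the lower derivatives.
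\end{Lem}

\begin{proof}
The cross-effect $\mathrm{cr}_d$ of a $d$-excisive functor is already exact in each variable \cite[6.1.3.22]{HA}, so $\partial_d=\mathrm{cr}_d$. Direct sum is a two-sided adjoint of the diagonal of $\cC$, and cross-effects agree with co-cross-effects. So restriction to the diagonal is a two-sided adjoint $\kappa$ of $\mathrm{cr}_d$. It preserves compact objects, since $\mathrm{cr}_d$ preserves colimits.

Expand $a(z_1\oplus\dots\oplus z_d,\dots,z_1\oplus\dots\oplus z_d)$ by multilinearity. The cross-effect retains the summands in which each $z_i$ occurs once, and $\Sigma_d$ permutes these freely and transitively. This identifies $\hat\partial_d\kappa(a)$.

A $d$-excisive functor is $(d-1)$-excisive if and only if $\mathrm{cr}_d$ kills it \cite[6.1.4.10]{HA}, that is, if and only if it is right orthogonal to $\kappa(\cA_d)$. Thus $P_{d-1}$ is the finite localization away from $\kappa(\cA_d)$. The thick subcategory generated by $\kappa(\cA_d)$ is an ideal by the projection formula. It equals $\langle\kappa\unit\rangle$, because each $\kappa(a)$ is a $\kappa\unit$-module. Compatibility with derivatives follows from the universal property.
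\end{proof}

\begin{Prop}\label{prop:set}
The space $\cX$ is the disjoint union of its layers, and $\cX_{\le k}=\Spc(\cE_k)$ is open. If $\varphi_k(P)\spe\varphi_k(Q)$, then $P\spe\sigma Q$ for some $\sigma\in\Sigma_k$. The map $\varphi_k$ induces a homeomorphism $\Spc(\cA_k)/\Sigma_k\cong\cX_k$.
\end{Prop}

\begin{proof}
By (B4) and Lemma~\ref{lem:top}, $\cX_d=\supp(\kappa\unit)$ and its complement is $\Spc(\cE_{d-1})$. This proves the first assertion and reduces the others to $k=d$.

Suppose that for each $\sigma$ there is $a_\sigma\in\sigma Q\setminus P$, and put $a=\bigotimes a_\sigma$. Then $\partial_d\kappa(a)=\bigoplus_\sigma\sigma a$ lies in $Q$ but not in $P$. So $\varphi_d(P)$ does not specialize to $\varphi_d(Q)$. This proves the second assertion.

If $\varphi_d(P)=\varphi_d(Q)$, we get $P\spe\sigma Q\spe\sigma'P$. These are equalities, since $\sigma'$ has finite order. So the fibres are the orbits. Finally, a spectral map along which specializations lift is closed.
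\end{proof}

\begin{Cons}
Let a finite group $H$ act on a 2-ring $\cB$. Write $H/K_+\in\cB^{hH}$ for the object induced from the unit of $\cB^{hK}$, and set
\[
\cB^{\tau H}=\cB^{hH}/\langle H/K_+ : K\lneq H\rangle .
\]
Every object induced from $K$ is a module over $H/K_+$, so it vanishes in $\cB^{\tau H}$ if $K\ne H$.

Now let $H\le\Sigma_k$ have orbits $O_1,\dots,O_l$. The symmetric monoidal functor $\cC\to\cA_k^{\tau H}$, $x\mapsto x^{\boxtimes O_i}$, is exact. Indeed, a cofibre sequence $x\to y\to z$ gives an equivariant filtration of $y^{\boxtimes O_i}$ with graded pieces
\[
\bigoplus_{U\subseteq O_i,\ |U|=j}x^{\boxtimes(O_i\setminus U)}\boxtimes z^{\boxtimes U}.
\]
For $0<j<|O_i|$ these vanish, because $H$ fixes no such $U$. The tensor product is the coproduct of 2-rings. So these $l$ functors and the canonical functor from $\cD^c$ assemble to a tt-functor, the \emph{Tate diagonal}
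\[
\Delta_H\colon\cA_l\to\cA_k^{\tau H}.
\]
We keep this name after composing with the functor induced by an equivariant tt-functor $\cA_k\to\cB$. For $F\in\cE_d$ there is a natural equivalence
\begin{equation}\label{eq:square}
\Delta_H(\partial_lF)\simeq\hat\partial_kF\quad\text{in }\cA_k^{\tau H}.
\end{equation}
This holds by the universal property: both sides are $\cD^c$-linear tt-functors whose composite with $\mathsf y$ is $x\mapsto x^{\boxtimes k}$.
\end{Cons}

\part{The ideals of \texorpdfstring{$d$}{d}-excisive functors}

\section{Tate vanishing and complex bordism}\label{sec:tate}

\begin{Def}
Let $B$ be a commutative algebra in a 2-ring $\cK$, and let $\xi\colon I\to\unit$ be the fibre of its unit. The cofibre $B_m$ of the tensor power $\xi^m\colon I^m\to\unit$ is an algebra, being a partial totalization of $B^{\otimes\bullet+1}$ \cite[\S2]{MNN17}. Let $g_{n,m}$ be the composite $I^n\to\unit\to B_m$. We call $W\in\Ind\cK$ \emph{split} if $g_{n,n+1}\otimes W=0$ for some $n$.
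\end{Def}

\begin{Lem}\label{lem:split}
\leavevmode
\begin{enumerate}
\item If $g_{n,n+1}\otimes W=0$, then $g_{n,m}\otimes W=0$ for all $m$.
\item The split objects form a thick ideal of $\Ind\cK$.
\item If $W\in\cK$ is split, then $\supp(W)\setminus\supp(B)$ is closed. If in addition $B\otimes-$ is conservative on $\cK$, then $\xi^n\otimes W=0$ for some $n$.
\end{enumerate}
\end{Lem}

\begin{proof}
The hypothesis of (a) says that $\xi^n\otimes W=(\xi^{n+1}\otimes W)\circ a$ for some map $a$. Tensoring with $\xi^j$ shows that $\xi^{n+j}\otimes W$ factors through $\xi^{n+j+1}\otimes W$. This gives (a).

Since $B_m$ is an algebra, $g_{n,m}\otimes W=0$ if and only if $\xi^n\otimes B_m\otimes W=0$. If $\xi^n$ and $\xi^{n'}$ vanish on two terms of a cofibre sequence, then $\xi^{n+n'}$ vanishes on the third. This bound is independent of $m$, so (b) follows from (a).

For (c), let $v=(\xi\otimes I^n\otimes W)\circ a$, an endomorphism of $I^n\otimes W$. Then $(\xi^n\otimes W)(1-v)=0$. Also $B\otimes v=0$, because $B\otimes\xi=0$. So $B\otimes\cone(1-v)=0$. At a prime outside $\supp B$ the map $\xi$ is invertible, and hence $1-v=0$ there. Therefore $\cone(1-v)$ has support $\supp(W)\setminus\supp(B)$. If $B\otimes-$ is conservative, then $1-v$ is invertible and $\xi^n\otimes W=0$.
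\end{proof}

Let $\bS=X(1)\to X(2)\to\cdots$ be the Thom ring spectra over the spaces $\Omega SU(r)$, with colimit $MU$. The next proof adapts Steps~II and~III of Devinatz, Hopkins and Smith \cite{DHS88}. What we need is that the exponent $2$ does not depend on $\gamma$.

\begin{Lem}\label{lem:DHS}
Fix a prime $p$, and put $E=X(r)_{(p)}$ and $E'=X(r+1)_{(p)}$. Suppose that $\gamma\colon\bS\to Y$ has zero image in $E'_0(Y)$. Then there is a spectrum $C_0$ such that $\gamma^{\otimes2}\otimes C_0=0$ and $E$ lies in the thick subcategory generated by $C_0$.
\end{Lem}

\begin{proof}
We may take $Y$ finite and dualize. So let $\gamma\colon K\to\bS$ have finite source, with $\gamma\otimes E'$ null as a map of left $E'$-modules.

The fibration $\Omega SU(r)\to\Omega SU(r+1)\to\Omega S^{2r+1}$ presents $E'$ as the colimit over $\Omega S^{2r+1}$ of a local system of free left $E$-modules of rank one. Thus $E'$ has one $E$-cell $b^i$ in each dimension $2ri$. Let $q$ be a power of $p$, let $C_0\subset E'$ consist of the cells with $i<q$, and put $C_1=E'/C_0$.

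The James splitting provides a stable map $\Omega S^{2r+1}_+\to S^{2rq}$ dual to $b^q$. Composing with the Thom diagonal gives an $E$-linear map $E'\to\Sigma^{2rq}E'$. After applying $\bZ_{(p)}\otimes_E-$ it is the cap product $b^i\mapsto\binom iq b^{i-q}$. It factors through $C_1$ for dimension reasons. Since $\binom iq$ is prime to $p$ for $q\le i<2q$, we get cofibre sequences of $E$-modules
\[
C_0\to E'\to C_1,\qquad C_1\to\Sigma^{2rq}E'\to C_2
\]
in which $C_2$ is $4rq$-connective.

The map $\gamma$ vanishes on both middle terms. So $\gamma\otimes C_i$ factors through $\Sigma^{-1}C_{i+1}\to C_i$ for $i=0,1$. It follows that $\gamma^{\otimes2}\otimes C_0$ factors through an $E$-linear map $K\otimes K\otimes C_0\to\Sigma^{-2}C_2$. The source has cells of dimension at most $2\dim K+2r(q-1)$, so this map is null for large $q$.

It remains to show that $C_0$ generates $E$. Let $E\to\Lambda$ be the ring map given by the finite localization of left $E$-modules away from $C_0$. Then $\Lambda\otimes_EC_0=0$. The module $MU\otimes C_0$ has even cells over the even ring $MU\otimes E$, so it is free of rank $q$. Hence $MU\otimes\Lambda=0$, and $\Lambda=0$ by the nilpotence theorem \cite{DHS88}. So $E$ lies in the thick subcategory generated by $C_0$.
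\end{proof}

\begin{Prop}\label{prop:borel}
Let a finite group $G$ act on a 2-ring $\cB$. Take $\cK=\cB^{hG}$, and let $B$ be the algebra coinduced from the unit of $\cB$. Suppose that $M\in\cK$ vanishes in $(\cB_\MUP)^{\tau A}$ for every nontrivial abelian $A\le G$ of prime power order. Then $\xi^n\otimes M=0$ for some $n$.
\end{Prop}

\begin{proof}
We first work in $\cK'=(\cB_\MUP)^{hG}$. Borel equivariant complex bordism is nilpotent for the family of abelian subgroups of prime power order \cite[Theorem~5.14]{MNN19}. Thus $\Perf(\MUP)^{\tau H}=0$ for all other groups $H$. So $M$ vanishes in $(\cB_\MUP)^{\tau H}$ for every $H\ne1$.

Let $\mathcal F$ be a minimal family of subgroups with $M\in\langle G/K_+:K\in\mathcal F\rangle$ in $\cK'$. Suppose that $\mathcal F$ has a nontrivial maximal member $H$. Inducing from $H$ shows that $G/H_+\otimes M\in\langle G/K_+:K\lneq H\rangle$. So $M\otimes M$, and hence $M$, lies in the ideal of the family obtained by deleting the conjugates of $H$. This contradicts minimality. Therefore $M\in\langle B\rangle$ in $\cK'$, and some $\xi^n\otimes M$ vanishes in $\cK'$.

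We now descend to $\cK$. For $U\in\cK$ and $W\in\langle B\rangle$, the map
\[
\MUP\otimes\hom_\cK(U,W)\to\hom_{\cK'}(U,W)
\]
is an equivalence. Indeed, for $W=B\otimes W'$ both sides are $\MUP\otimes\hom_\cB(U,W')$. So the class of $g_{n,n+1}\otimes M$ has zero Hurewicz image in $\MUP$-homology. The same then holds for $MU$, and hence for some $X(r)$. Since $X(r)$ is a ring, $M\otimes X(r)\in\Ind\cK$ is split.

Suppose that $M\otimes X(r+1)_{(p)}$ is split for some $r$, with exponent $n$. Put $m=2n+1$ and
\[
Y=\hom_\cK(I^n,B_m\otimes M\otimes M^\vee),
\]
and let $\gamma\in\pi_0Y$ be the class of $g_{n,m}\otimes M$. By Lemma~\ref{lem:split}(a), Lemma~\ref{lem:DHS} applies to $\gamma$. The multiplication of $B_m\otimes M\otimes M^\vee$ takes $\gamma^{\otimes2}$ to the class of $g_{2n,2n+1}\otimes M$. So $M\otimes C_0$ is split, and therefore so is $M\otimes X(r)_{(p)}$.

By downward induction, $M\otimes\bS_{(p)}$ is split for every $p$. By compactness, $M[1/N_p]$ is then split for some integer $N_p$ prime to $p$. Finitely many $N_p$ generate the unit ideal of $\bZ$, so $\bS$ lies in the thick ideal generated by the $\bS[1/N_p]$. Thus $M$ is split. The functor $B\otimes-$ is conservative on $\cB^{hG}$, and Lemma~\ref{lem:split}(c) finishes the proof.
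\end{proof}

\section{The classification of tt-ideals}

\begin{Prop}\label{prop:gluing}
Suppose that $P\in\cX_{<k}$ specializes to $\varphi_k(Q)$. Let $\cJ\subseteq Q$ be a $\Sigma_k$-invariant ideal, and put $\cB=\cA_k/\cJ$. Then there are a nontrivial abelian $A\le\Sigma_k$ of prime power order, with $l<k$ orbits, and a prime $P'$ in the image of
\[
\Spc\bigl((\cB_\MUP)^{\tau A}\bigr)\to\Spc(\cA_l)
\]
such that $P\spe\varphi_l(P')$.
\end{Prop}

\begin{proof}
We may assume $d=k$. The objects $F\notin P$ give a multiplicative class in each $(\cB_\MUP)^{\tau A}$. If one of these classes does not contain zero, then (B2) and \eqref{eq:square} give $P'$. Otherwise, a tensor product over the finitely many $A$ gives one object $F\notin P$ that vanishes in all of them. We derive a contradiction.

Let $\bar\cE=\cE_k/\langle\kappa\cJ\rangle$. Since $\cJ$ is invariant, $\partial_k\kappa\cJ\subseteq\cJ$. So $\Spc(\bar\cE)$ contains both $P$ and $\varphi_k(Q)$, and the adjunction $\partial_k\dashv\kappa$ descends to $\bar\cE$ and $\cB$. By Lemma~\ref{lem:top}, the functor $\hat\partial_k\colon\bar\cE\to\cB^{h\Sigma_k}$ takes $B=\kappa\unit$ to the coinduced algebra. It also induces equivalences
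\[
\hom(U,\kappa a)\simeq\hom_\cB(\partial_kU,a)\simeq\hom(\hat\partial_kU,\hat\partial_k\kappa a).
\]
Hence it is fully faithful on maps with target in $\langle B\rangle$.

By Proposition~\ref{prop:borel}, $\hat\partial_k$ kills some $\xi^n\otimes F$, and so it kills $g_{n,n+1}\otimes F$. The latter map has target in $\langle B\rangle$, so it is zero in $\bar\cE$. By Lemma~\ref{lem:split}(c), $\supp(F)\setminus\cX_k$ is closed in $\Spc(\bar\cE)$. But this set contains $P$ and not its specialization $\varphi_k(Q)$.
\end{proof}

\begin{Thm}\label{thm:general}
An ideal $\cJ\subseteq\cE_d$ is determined by the ideals $\langle\partial_k\cJ\rangle$. For a sequence of $\Sigma_k$-invariant ideals $\cI_k\subseteq\cA_k$, the following are equivalent. Here $k$ ranges over $1,\dots,d$, and $l$ denotes the number of orbits.
\begin{enumerate}
\item There is an ideal $\cJ$ with $\cI_k=\langle\partial_k\cJ\rangle$ for all $k$.
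\item $\Delta_H(\cI_l)=0$ in $(\cA_k/\cI_k)^{\tau H}$ for all $H\le\Sigma_k$.
\item $\Delta_A(\cI_l)=0$ in $(\cA_k/\cI_k)^{\tau A}$ for all abelian $A\le\Sigma_k$ of prime power order.
\item $\Delta_A(\cI_l)=0$ in $((\cA_k/\cI_k)_\MUP)^{\tau A}$ for all such $A$.
\end{enumerate}
\end{Thm}

We call such a sequence \emph{admissible}.

\begin{proof}
We have $\supp\langle\partial_k\cJ\rangle=\varphi_k^{-1}(\supp\cJ)$, which is invariant, and the layers cover $\cX$. This gives the first assertion. If (a) holds and $F\in\cJ$, then $\hat\partial_kF$ vanishes in $(\cA_k/\cI_k)^{hH}$. So \eqref{eq:square} gives (b). Clearly (b) implies (c), and (c) implies (d).

Assume (d), and put $Y=\bigcup_k\varphi_k(\supp\cI_k)$. By Proposition~\ref{prop:set}, $\varphi_k^{-1}(Y)=\supp\cI_k$. So the complement of $Y$ is a finite union of images of proconstructible sets, and is proconstructible. By (B1), it suffices to show that $P\in Y$ and $P\spe\varphi_k(Q)$ imply $Q\in\supp\cI_k$.

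We use induction on $k$. If $P\in\cX_k$, apply Proposition~\ref{prop:set}. Otherwise $P\in\cX_{<k}$. If $Q\notin\supp\cI_k$, then $\cI_k\subseteq Q$, and Proposition~\ref{prop:gluing} applied to $\cI_k$ gives $A$ and $P'$. By induction $P'\in\supp\cI_l$. But (d) gives $\cI_l\subseteq P'$, a contradiction.
\end{proof}

From now on $\cC=\Perf(R)$ and $\cD=\Mod_S$ for commutative ring spectra $R$ and $S$. We write $\cX(R,S)$ for $\cX$, and $T_k=R^{\otimes k}\otimes S$, so that $\cA_k=\Perf(T_k)$.

\begin{Def}
A \emph{chart} for $R$ is an algebra $\tilde R=\MUP\otimes R^+$, where $R^+$ is a commutative $R$-algebra that is perfect with full support as an $R$-module. We take $R^+=R$ unless stated otherwise.
\end{Def}

\begin{Cor}\label{cor:descent}
Let $\tilde R$ and $\tilde S$ be charts. A sequence of invariant ideals is admissible for $(R,S)$ if and only if the sequence of extended ideals is admissible for $(\tilde R,\tilde S)$.
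\end{Cor}

\begin{proof}
Condition (a) is preserved by extension. Conversely, suppose that the extended sequence is admissible. The multiplication $\MUP^{\otimes(k+1)}\to\MUP$ is $\Sigma_k$-invariant. So it turns condition (c) for $(\tilde R,\tilde S)$ into condition (d) for $(R^+,S^+)$.

Restriction of scalars from $(R^+)^{\otimes k}\otimes S^+$ to $T_k$ preserves perfect modules, and is equivariant and $\cA_k$-linear. It therefore passes to the quotients and to their Tate categories. Applying it to condition (c) for $(R^+,S^+)$ gives
\[
\Delta_A\bigl(a\otimes((R^+)^{\boxtimes l}\boxtimes S^+)\bigr)=0\quad\text{in }(\cA_k/\cI_k)^{\tau A}
\]
for all $a\in\cI_l$. The second factor has full support, so $\Delta_A(a)=0$.
\end{proof}

\part{The spectrum via isogenies}

\section{Embeddable ring spectra}

We give $\MUP$ its $\mathbb E_\infty$-structure as the Thom spectrum over $\bZ\times BU$. Its Euler classes lie in degree zero, and $L=\pi_0\MUP$ is the Lazard ring.

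\begin{Def}\label{def:embeddable}
A commutative $\MUP$-algebra is \emph{polynomial} if it is even and its $\pi_0$ is a localization of a polynomial $L$-algebra, on any set of variables.

A map $T'\to T$ of commutative ring spectra is a \emph{closed immersion} if $T$ is a filtered colimit of $\mathbb E_1$-$T'$-algebras $T_\alpha$ with two properties. Each $T_\alpha$ is perfect over $T'$, and the $(T,T_\alpha)$-bimodule $T\otimes_{T'}T_\alpha$ lies in the localizing subcategory generated by the bimodule $T$. Bimodules are taken over $T'$. Closed immersions are stable under base change and tensor products.

A commutative ring spectrum $R$ is \emph{embeddable} if it has a chart $\tilde R$ and a map of commutative $\MUP$-algebras $R'\to\tilde R$, with $R'$ polynomial, that is onto on $\pi_0$ and is a finite composite of closed immersions. We fix such data.
\end{Def}

The Thom spectra in the next proof were introduced in \cite{HL17,BSS20}; see also \cite{HW18}.

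\begin{Lem}\label{lem:immersions}
The following maps $T'\to T$ are closed immersions.
\begin{enumerate}
\item A surjection of ordinary rings, where $T'$ is a polynomial ring over $\bZ$.
\item A map of even commutative $\MUP$-algebras that is onto on $\pi_0$, with kernel generated by a regular sequence $(r_j)$ such that each $1-r_j$ is a unit.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $T_\alpha$ run through the quotients of $T'$ by finitely generated subideals of the kernel. They are perfect over $T'$. The derived tensor product $T\otimes_{T'}T_\alpha$ is connective and bounded, with $\pi_0=T$. So its Postnikov tower builds it from finitely many $T$-modules.

(b) Let $\Phi$ be the identity component of the fibre of $BGL_1T'\to BGL_1T$. It is an infinite loop space with homotopy in odd degrees, and $1-r_j$ defines a class in $\pi_1\Phi$. The corresponding map $S^2\to B\Phi$ extends over $\mathbb{CP}^\infty$. Looping gives an $\mathbb E_1$-map $S^1\to\Phi$. Its Thom spectrum is an $\mathbb E_1$-$T'$-algebra $T'/r_j$, with an equivalence of algebras $T\otimes_{T'}T'/r_j\simeq T[S^1]$ \cite{AB19}.

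For a finite set $\alpha$ of indices, put $T_\alpha=\bigotimes_{j\in\alpha}T'/r_j$. The augmentations give a map $\colim T_\alpha\to T$, which is an equivalence by regularity. The bimodule $T\otimes_{T'}T_\alpha$ is the regular representation of the torus $(S^1)^\alpha$ over $T$. It is finitely built from the trivial representation, by the cofibre sequence $S^1_+\to S^0\to S^{\mathbb C}$ and the Thom isomorphism.
\end{proof}

\begin{Exa}
The charts of $\bS$, $\bS[t_j]$ and $MU$ are polynomial. Consider the $\mathbb E_\infty$-maps $MU[t_j]\to\bZ[t_j]$ and $MU\to ku$ \cite{Joa04}, and the localization of the latter at a generator of $\pi_2$. On homotopy, each is the quotient by a set of polynomial generators. After tensoring with $\MUP$ and inverting the elements $1-r_j$, Lemma~\ref{lem:immersions}(b) applies. So $\bZ[t_j]$, $ku$ and $KU$ are embeddable. By Lemma~\ref{lem:immersions}(a), so is every commutative ring. For $ko$ and $KO$ take $R^+=ku$ and $KU$, which are $R\otimes\cone(\eta)$ by Wood's theorem.
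\end{Exa}

The next lemma uses the familiar residue field argument; compare \cite{DS16}.

\begin{Lem}\label{lem:affine}
Let $T$ be an even commutative $\MUP$-algebra such that $\pi_0T$ is a localization of a polynomial ring over $\bZ$. Then $\rho\colon\Spc(T)\to\Spec\pi_0T$ is a homeomorphism.
\end{Lem}

\begin{proof}
The ring $\pi_0T$ is coherent, so a perfect module $M$ has finitely presented homotopy. Suppose $M_{\mathfrak p}\ne0$. By Nakayama's lemma, $M_{\mathfrak p}/(a_1,\dots,a_m)\ne0$ for all $a_j\in\mathfrak p$. Taking $M=T$ and using (B2), we see that $\rho$ is onto.

The maximal ideal of $\pi_0T_{\mathfrak p}$ is generated by a regular sequence $(r_j)$. To see this, adjoin the variables one at a time. Each step is a flat local extension whose closed fibre is a field or a discrete valuation ring, so it requires at most one new generator.

The Thom construction above, with $BGL_1T_{\mathfrak p}$ in place of $\Phi$, makes the finite iterated cones $K_\alpha=T_{\mathfrak p}/(r_j:j\in\alpha)$ into a filtered system of algebras. Its colimit $K$ has a graded field as homotopy. The rings $K_\alpha\otimes M\otimes M^\vee$ are nonzero, so their colimit is nonzero. Thus $K\otimes M$ has a shift of $K$ as a retract. Since $\Perf K=\colim\Perf K_\alpha$, some $K_\alpha\otimes M$ has a shift of $K_\alpha$ as a retract.

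Every prime over $\mathfrak p$ lies in $\supp K_\alpha$, and hence in $\supp M$. So $\supp M=\rho^{-1}(\Supp\pi_*M)$ for all $M$. Therefore $\rho$ is injective and induces the topology of $\Spc(T)$.
\end{proof}

\begin{Prop}\label{prop:embedding}
A closed immersion $T'\to T$ identifies $\Spc(T)$ with the closed subspace $\bigcap_\alpha\supp(T_\alpha)$ of $\Spc(T')$. If $R'\to R$ and $S'\to S$ are closed immersions, then $\cX(R,S)\to\cX(R',S')$ is an embedding.
\end{Prop}

\begin{proof}
Let $M$ be a perfect $T_\alpha$-module; it is also perfect over $T'$. By the bimodule condition, $T\otimes_{T'}M$ lies in the localizing subcategory generated by $T\otimes_{T_\alpha}M$. The bar construction gives the converse. Hence
\begin{equation}\label{eq:supports}
\supp(T\otimes_{T_\alpha}M)=\supp(T\otimes_{T'}M).
\end{equation}
Every perfect $T$-module has the form $T\otimes_{T_\alpha}M$. So all supports are pulled back from $\Spc(T')$, and the map on spectra is an embedding.

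Taking $M=T_\alpha$ shows that the image lies in $\supp T_\alpha$. Suppose that $P$ is not in the image, and let $T'_P$ be the finite localization at $P$. By (B2) there is $Z\notin P$ with $T\otimes Z\otimes T'_P=0$. Then one of the rings $T_\alpha\otimes Z\otimes Z^\vee\otimes T'_P$ vanishes, so $P\notin\supp T_\alpha$. This identifies the image.

For the last assertion, let $F$ be a compact functor for $(R,S)$. By Construction~\ref{cons:universal} it comes from an object $F_\alpha$ of some $\cP_d(\Perf R_\alpha)\otimes\Perf(S_\alpha)$. The exact restriction functors $\Perf R_\alpha\to\Perf R'$ and $\Perf S_\alpha\to\Perf S'$ take $F_\alpha$ to a compact functor $F'$ for $(R',S')$. By naturality, $\partial_kF$ and $\partial_kF'$ are the extension and the restriction of the same module over $R_\alpha^{\otimes k}\otimes S_\alpha$. So \eqref{eq:supports}, applied in each layer, shows that $\supp F$ is the preimage of $\supp F'$.
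\end{proof}

\begin{Def}
Let $R$ and $S$ be commutative $\MUP$-algebras. An \emph{$(R,S)$-cycle} of length $l\ge1$ over a ring $V$ is a tuple $z=(s;(x_i,f_i)_{i\le l})$ of ring maps $s\colon\pi_0S\to V$ and $x_i\colon\pi_0R\to V$, and homomorphisms of formal group laws $f_i\colon F_s\to F_{x_i}$. It is \emph{invertible} if all $f_i$ are isomorphisms. Let $\Gamma_l(R,S)$ be the ring corepresenting invertible cycles of length $l$.
\end{Def}

The ring $\pi_0T_l$ carries a tautological invertible cycle. Its $i$-th series $G_i(u)$ expresses the Euler class $u_R$ of the $i$-th factor in terms of the Euler class $u$ of $S$. For $R=S=\MUP$ this identifies $\Gamma_l$ with $\pi_0T_l$, by Quillen's theorem. By flatness, the same holds for all polynomial $R$ and $S$. In that case, let $t_\alpha$ be the variables of $\pi_0R$ and write $G_i=\sum_jb_{ij}u^{j+1}$. Then
\begin{equation}\label{eq:variables}
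\pi_0T_l\ \text{ is a localization of }\ \pi_0S[\,b_{ij},t_{i\alpha}\,].
\end{equation}

\begin{Cor}\label{cor:layers}
If $R$ and $S$ are embeddable, then $\Spc(\tilde R^{\otimes k}\otimes\tilde S)\cong\Spec\Gamma_k(\tilde R,\tilde S)$.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:affine} and Proposition~\ref{prop:embedding}, $\Spc(\tilde R)$ is a closed subspace of $\Spec\pi_0R'$. So it consists of the $\mathfrak p$ with $\tilde R_{\mathfrak p}\ne0$, and equals $\Spec\pi_0\tilde R$. The same holds for $S$. The formula for the image in Proposition~\ref{prop:embedding} is compatible with tensor products. Hence $\Spc(\tilde R^{\otimes k}\otimes\tilde S)$ is the subspace of $\Spec\Gamma_k(R',S')$ on which $s$ and the $x_i$ factor through $\pi_0\tilde S$ and $\pi_0\tilde R$.
\end{proof}

\section{The topology of the Balmer spectrum}

\begin{Def}
Consider a pair of polynomial algebras, or the charts of two embeddable ring spectra. Let $z$ be a cycle over a perfect field, with all $f_i\ne0$. The order of vanishing $q_i$ of $f_i$ is a power of the characteristic exponent. We can write uniquely
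\[
x_i=y_i^{q_i},\qquad f_i(u)=g_i(u)^{q_i},
\]
with $y_i$ a ring map and $g_i\colon F_s\to F_{y_i}$ an isomorphism. Repeating each $(y_i,g_i)$ exactly $q_i$ times gives an invertible cycle, whose length $k=\sum q_i$ is the \emph{degree} of $z$. If $k\le d$, it defines a point $[z]$ of the $k$-th layer, which is unchanged by field extension.

A \emph{degeneration} is a cycle $z$ over a valuation ring with algebraically closed fraction field, such that the special fibre $z_0$ has all $f_i\ne0$ and degree at most $d$. We write $z_\eta$ for its generic fibre.
\end{Def}

\begin{Thm}\label{thm:isogeny}
Let $R$ and $S$ be embeddable. The specialization order of $\cX(\tilde R,\tilde S)$ is generated by the relations $[z_\eta]\spe[z_0]$, where $z$ runs through the degenerations.

A sequence of invariant ideals $\cI_k\subseteq\Perf(R^{\otimes k}\otimes S)$ is admissible if and only if $\bigcup_k\varphi_k(\supp\cI_k)$ contains the image of $[z_0]$ whenever it contains the image of $[z_\eta]$.
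\end{Thm}

Until the proof of this theorem at the end of the section, $R$ and $S$ are polynomial $\MUP$-algebras. We identify $\Spc(T_k)$ with $\Spec\pi_0T_k$ by Lemma~\ref{lem:affine}.

\subsection*{Norms}

Let $A\le\Sigma_k$ be abelian with orbits $O_1,\dots,O_l$, and let $T_k\to T$ be an $A$-equivariant map of commutative ring spectra. Put $C=\pi_0T^{hA}$. The orientation of $S$ gives an Euler class $e(\chi)\in C$ for each character $\chi$ of $A$. Put $e=\prod_{\chi\ne1}e(\chi)$.

On endomorphisms of the unit, the functor $x\mapsto x^{\boxtimes O_i}$ gives a map $\Omega^\infty R\to\Omega^\infty T^{hA}$. So for spaces $Z$ we have a multiplicative \emph{norm}
\[
N_i\colon R^0(Z)\to(T^{hA})^0(Z).
\]
Its image in $T^0(Z)$ is the product over the factors in $O_i$. In particular, we have $N_i\colon\pi_0R\to C$ and $N_i(u_R)\in C[[u]]$.

\begin{Lem}\label{lem:norm}
The endomorphism ring of the unit in $\Perf(T)^{\tau A}$ is $\Theta=T^{hA}[e^{-1}]$. The map $\pi_0T_l\to C[e^{-1}]$ induced by $\Delta_A$ classifies the cycle $(s;(N_i,N_i(u_R))_{i\le l})$, where $s$ is the structure map.
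\end{Lem}

\begin{proof}
The cone of $e(\chi)$ is a shift of the unit circle $S(\chi)_+$, which is built from copies of $(A/\ker\chi)_+$. Conversely, $e$ vanishes on $A/K_+$ for $K\ne A$, since some nontrivial character is trivial on $K$. So $\cone(e)$ generates the ideal defining $\Perf(T)^{\tau A}$, and (B3) gives the first assertion.

By the construction of $\Delta_A$, the $i$-th ring map $R\to T_l\to\Theta$ is given on $\Omega^\infty$ by the norm followed by localization. Evaluating on a point and on $\mathbb{CP}^\infty$ gives the second assertion.
\end{proof}

\subsection*{From specializations to degenerations}

\begin{Prop}\label{prop:upper}
If $P\spe P''$ in $\cX(R,S)$, then $P$ is joined to $P''$ by a finite chain of pairs $([z_\eta],[z_0])$.
\end{Prop}

\begin{proof}
Within a layer this follows from Proposition~\ref{prop:set}, since every specialization in $\Spec\Gamma_k$ comes from a valuation ring. So let $P\in\cX_{<k}$ and $P''=\varphi_k(\mathfrak q)$, and use induction on $k$.

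Form $T$ from $T_k$ by inverting all elements outside $\bigcup_\sigma\sigma\mathfrak q$. Then $\Perf(T)$ is the quotient of $\cA_k$ by an invariant ideal contained in the tt-prime corresponding to $\mathfrak q$. Proposition~\ref{prop:gluing} gives a nontrivial abelian $p$-group $A$ and a prime $Z$ of $\Perf(T)^{\tau A}$, whose image $P'\in\cX_l$ satisfies $P\spe P'$. By induction, it suffices to find a degeneration with $[z_\eta]=P'$, such that $[z_0]$ lies in $\cX_k$ and specializes to $P''$.

Let $\mathfrak z\subset C$ be the preimage of $\rho(Z)$. By Lemma~\ref{lem:norm}, the norms define a cycle over the domain $C/\mathfrak z$. Its generic fibre is invertible and represents $P'$.

For $c_1,\dots,c_m\in\mathfrak z$, the object $\unit/(c_1,\dots,c_m)$ does not lie in $Z$. So its underlying $T$-module is nonzero, and the $c_j$ do not generate the unit ideal of $\pi_0T$. Hence there is a map $\psi\colon\pi_0T\to\Bbbk$ to an algebraically closed field that kills $\mathfrak z$. The ideal $\mathfrak z$ contains all transfers from proper subgroups. In particular it contains $|A|$, so $\Bbbk$ has characteristic $p$.

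We claim that $\psi$ is $A$-invariant. Suppose that its stabilizer $K$ is proper. For $t\in\pi_0T$, the norm $\prod_{b\in K}bt$ lifts to $\pi_0T^{hK}$. Applying $\psi$ to its transfer gives
\[
\sum_{a\in A/K}\psi(at)^{|K|}=0\qquad\text{for all }t.
\]
The maps $t\mapsto\psi(at)^{|K|}$ are distinct characters of the multiplicative monoid of $\pi_0T$, because Frobenius is injective on $\Bbbk$. This contradicts the linear independence of characters, and proves the claim.

So the invertible cycle of length $k$ classified by $\psi$ has a constant value $(y_i,g_i)$ on each orbit $O_i$. Put $q_i=|O_i|$. Then $\psi$ takes $N_i$ to $y_i^{q_i}$ and $N_i(u_R)$ to $g_i^{q_i}$.

Choose a valuation ring with algebraically closed fraction field that dominates the localization of $C/\mathfrak z$ at the kernel of $\psi$. The resulting degeneration has $[z_\eta]=P'$, and $[z_0]$ is the point of $\cX_k$ defined by $\psi$. By prime avoidance, the kernel of $\psi$ on $\pi_0T_k$ lies in some $\sigma\mathfrak q$. So $[z_0]\spe P''$.
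\end{proof}

\subsection*{From degenerations to specializations}

\begin{Prop}\label{prop:lower}
Every degeneration $z$ satisfies $[z_\eta]\spe[z_0]$.
\end{Prop}

\begin{proof}
\emph{Step 1: reduction to rank one.} Let $V$ be the base of $z$. Along $\Spec V$, the orders of vanishing of the $f_i$ change only across the adjacent primes $\bigcap_nc^nV\subset\sqrt{cV}$, where $c$ is a nonzero nonunit coefficient of some $f_i$ in degree at most $d$. There are finitely many such $c$. Passing to localized quotients of $V$, we may assume either that the orders are constant or that $V$ has rank one.

In positive characteristic $V$ is perfect. So we may replace a pair $(y^q,g^q)$ by $q$ copies of $(y,g)$, which changes neither $[z_\eta]$ nor $[z_0]$. Thus we may assume that every $f_i'(0)$ is nonzero. If the orders are constant, then $z$ is invertible and the claim is clear.

Otherwise we complete $V$. Its fraction field remains algebraically closed, and its residue field $\Bbbk=V/\mathfrak m$ has characteristic $p>0$. Write the special fibre as $(\bar s;(y_i^{q_i},g_i^{q_i})_{i\le l})$, with $k=\sum q_i>l$.

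\emph{Step 2: the group.} By Weierstrass preparation, $f_i$ has $q_i$ roots in $\mathfrak m$. They are simple, because $f_i$ is a homomorphism with $f_i'(0)\ne0$. So they form a subgroup $H_i$ of $F_s(\mathfrak m)$ of order $q_i$. Let $H=\sum H_i$, and let $A$ be its Pontryagin dual. Then $A$ acts faithfully on the disjoint union of the duals $O_i$ of the $H_i$. This embeds $A$ in $\Sigma_k$, with orbits $O_i$.

Let $\varpi$ generate the ideal of $V$ generated by $H$. If $h\in H$ has order $p$, then $[p](h)/h=0$ shows that $h$ divides $p$. So $\varpi$ divides $p$.

Let $T$ be the localization of $T_l$ at the prime defined by $(\bar s;(y_i,g_i))$, with trivial $A$-action. Multiplication along the orbits gives an equivariant map $T_k\to T$. It takes the closed point of $\Spec\pi_0T$ to a prime representing $[z_0]$.

Let $F\in\cE_d$ satisfy $[z_0]\notin\supp F$. Then $T\otimes_{T_k}\partial_kF=0$. By \eqref{eq:square}, $\Delta_A$ kills $\partial_lF$ in $\Perf(T)^{\tau A}$. Write $\supp\partial_lF$ as the zero locus of $a_1,\dots,a_m\in\pi_0T_l$. Then $\Delta_A$ also kills $T_l/(a_1,\dots,a_m)$, so
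\begin{equation}\label{eq:vanish}
\Theta/(\Delta_Aa_1,\dots,\Delta_Aa_m)=0 .
\end{equation}
We must show that $[z_\eta]\notin\supp F$, that is, that some $a_j$ is nonzero at $z_\eta$.

\emph{Step 3: lifting $z_\eta$ to the Tate ring.} Choose a basis $h_1,\dots,h_r$ of $H$, of orders $n_1,\dots,n_r$. It embeds $A$ in a torus $\bT$ of rank $r$. The Gysin sequences give
\[
T^{BA}=T^{B\bT}/([n_1](u_1),\dots,[n_r](u_r)).
\]
Since $T$ is Landweber exact, this sequence is regular. So $C$ is the corresponding quotient of $\pi_0T[[u_1,\dots,u_r]]$.

Let $\Lambda$ be the $\varpi$-adic completion of $V\otimes_{\pi_0S}\pi_0T$. By \eqref{eq:variables} it is a completed localization of $V[b_{ij},t_{i\alpha}]$, and so it has no $\varpi$-torsion. Evaluation at $u_j=h_j$ defines $\epsilon\colon C\to\Lambda$. It takes the Euler class of the character $h\in H$ to $h$.

The norm $N_i$ is now the total power operation of $R$ for the $A$-set $O_i$, followed by the $i$-th map $R\to T$. In $\MUP$, this operation takes the Euler class of a line bundle $\mathcal L$ to that of $\mathcal L\otimes\mathbb C[O_i]$ \cite{Qui71,AHS04}. The representation $\mathbb C[O_i]$ is the sum of the characters in $H_i$. Therefore
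\[
\epsilon N_i(u_R)=\prod_{h\in H_i}G_i(u+_sh),\qquad \epsilon N_i(t_\alpha)\equiv t_{i\alpha}^{q_i}\pmod\varpi .
\]

Following Lubin \cite{Lub67}, put $\lambda_i(u)=\prod_{h\in H_i}(u+_sh)$. Every series over $\Lambda$ or $V$ that is invariant under translation by $H_i$ is a series in $\lambda_i$. Indeed, after subtracting its constant term it vanishes on $H_i$. It is then divisible by $\lambda_i$, with invariant quotient, and we repeat. So we can write
\[
\epsilon N_i(u_R)=\sum_jc_{ij}\lambda_i^{j+1},\qquad f_i=\sum_j\gamma_{ij}\lambda_i^{j+1},
\]
with $c_{ij}\in\Lambda$ and $\gamma_{ij}\in V$. Modulo $\varpi$ we have $\lambda_i\equiv u^{q_i}$ and $p\equiv0$. Hence $c_{ij}\equiv b_{ij}^{q_i}$.

Consider the elements
\[
c_{ij}-\gamma_{ij}\qquad\text{and}\qquad\epsilon N_i(t_\alpha)-x_i(t_\alpha)
\]
of $\Lambda$, and let $\Omega$ be the quotient by all of them. There is one for each variable $w$ among the $b_{ij}$ and $t_{i\alpha}$. Modulo $\varpi$ it has the form $w^{q_i}-\gamma$ with $\gamma\in V$. So these elements form a regular sequence modulo $\varpi$.

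If a ring has no $\varpi$-torsion, then neither does its quotient by an element that is a nonzerodivisor modulo $\varpi$. It follows that $\Omega$ has no $\varpi$-torsion. Also $\Omega/\varpi\ne0$, because the cycle $(\bar s;(y_i,g_i))$ defines a map $\Omega\to\Bbbk$.

Choose a prime of $\Omega$ containing $\varpi$, and a minimal prime below it. The latter does not contain $\varpi$. So $\Omega$ maps to a valuation ring $V'$ in which $\varpi$ is a nonzero nonunit. As in Step~1, we may take $V'$ complete of rank one, with algebraically closed fraction field $K'$. The map $V\to V'$ is injective.

Let $\epsilon'\colon C\to V'$ be the composite. Since $\epsilon'(e)=\prod_{h\ne0}h\ne0$, it extends to $C[e^{-1}]\to K'$. By Lemma~\ref{lem:norm} and our equations, the cycle classified by $\epsilon'\Delta_A$ has the same $s$, the same $f_i$ and the same values on the $t_\alpha$ as $z_\eta$. By \eqref{eq:variables}, it is $z_\eta$.

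\emph{Step 4: realizing the lift by a module.} The ring $V'$ is perfectoid. So it is the quotient of the Witt vectors $W$ of a perfect $\bF_p$-algebra by a nonzerodivisor $\zeta$ \cite[\S3]{BMS18}. Let $\bS_W$ be the spherical Witt vectors, a flat commutative $\bS$-algebra with $\pi_0=W$ \cite[Example~5.2.7]{Ell2}.

The ring $\pi_0(T\otimes\bS_W)$ is a localization of a polynomial ring over $W$, and $\epsilon'$ maps it onto $V'$. The kernel is generated by a regular sequence. This consists of $\zeta$ and the differences $w-\tilde w$, where $w$ is a variable and $\tilde w\in W$ lifts $\epsilon'(w)$. The iterated cone is an even module $M_0$ with $\pi_0M_0=V'$.

Now $\pi_0M_0^{B\bT}=V'[[u_1,\dots,u_r]]$. Choose lifts $\tilde h_j\in W$ of the $h_j$, and cone off the regular sequence $u_j-\tilde h_j$. This gives an even $T^{B\bT}$-module $M_1$ with $\pi_0M_1=V'$, on which $\pi_0T^{B\bT}$ acts through $\epsilon'$.

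Suppose that every $a_j$ vanishes at $z_\eta$. Lift $e$ to $\pi_0T^{B\bT}$. After multiplying by powers of $e$, lift the $\Delta_Aa_j$ to elements $a_j'$ of the same ring. By \eqref{eq:vanish},
\[
M_1[e^{-1}]/\bigl([n_1](u_1),\dots,[n_r](u_r),a_1',\dots,a_m'\bigr)=0 .
\]
But $\pi_0M_1[e^{-1}]=K'$, and all the listed elements act on it by zero. An element that acts nilpotently on the homotopy of a nonzero module has a nonzero cone, and the remaining elements again act nilpotently on the homotopy of that cone. So the displayed module is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isogeny}]
By Proposition~\ref{prop:embedding} and Corollary~\ref{cor:layers}, $\cX(\tilde R,\tilde S)$ is the subspace of $\cX(R',S')$ represented by $(\tilde R,\tilde S)$-cycles. Suppose that the generic fibre of an $(R',S')$-degeneration lies in this subspace. Then the degeneration is an $(\tilde R,\tilde S)$-cycle, because its base is a domain. So the first assertion follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

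By Corollary~\ref{cor:descent} and (B1), a sequence is admissible if and only if the preimage of $\bigcup_k\varphi_k(\supp\cI_k)$ in $\cX(\tilde R,\tilde S)$ is specialization closed. This gives the second assertion.
\end{proof}

\section{Applications}

\subsection*{Polynomial functors over commutative rings}

Let $R$ and $S$ be ordinary commutative rings, and put $\Pi_k=(R\otimes_\bZ\Xi)^{\otimes k}\otimes_\bZ S$. An \emph{additive cycle} over $V$ consists of ring maps $s\colon S\to V$ and $x_i\colon R\to V$, and additive power series $f_i\in V[[u]]$. An invertible additive cycle of length $k$ over a field gives a point of $\Spec^h\Pi_k$, through the series $f_i/f_i'(0)$. Degrees and degenerations are defined as before.

\begin{Thm}\label{thm:rings}
There are homeomorphisms $\Spc(T_k)\cong\Spec^h\Pi_k$. The ideals of $\Exc_d(\Perf(R),\Mod_S)^c$ correspond to the sequences of invariant Thomason subsets $Y_k\subseteq\Spec^h\Pi_k$ whose union is closed under degenerations of additive cycles.
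\end{Thm}

\begin{proof}
Comparing the standard orientations of the factors gives a map $\Pi_k\to\pi_*T_k$, and hence $\rho\colon\Spc(T_k)\to\Spec^h\Pi_k$. Let $D=H_*(\MUP;\bZ)^{\otimes(k+1)}$, a polynomial ring over a Laurent ring on $k+1$ generators of degree two. Write $\tilde T_k=\tilde R^{\otimes k}\otimes\tilde S$. For each $T_k$-module $M$ we have $\pi_*(\tilde T_k\otimes_{T_k}M)=\pi_*M\otimes D$.

A point of $\pi_0\tilde R$ is a point of $R$ together with a strict change of coordinate on the additive formal group. So an $(\tilde R,\tilde S)$-cycle is an additive cycle together with such changes of coordinate. In particular, $\Gamma_k(\tilde R,\tilde S)=(\Pi_k\otimes D)_0$.

Let $M$ be perfect. By Corollary~\ref{cor:layers}, the preimage of $\supp M$ in $\Spec\Gamma_k$ consists of the primes at which $\pi_*M\otimes D$ has nonzero localization. By flatness, this is the preimage of $\Supp\pi_*M\subseteq\Spec^h\Pi_k$.

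The space $\Spec\Gamma_k$ surjects onto $\Spec^h\Pi_k$. It also surjects onto $\Spc(T_k)$ by (B4), since $\tilde T_k$ is free over $T_k$. So $\rho$ is onto and $\supp M=\rho^{-1}(\Supp\pi_*M)$. Thus $\rho$ is a spectral bijection that reflects specializations, and hence a homeomorphism. The classification now follows from Theorem~\ref{thm:isogeny}.
\end{proof}

\begin{Exa}[Cyclic groups do not suffice]\label{exa:rank}
Let $R=S=\bF_p$ and $r\ge1$. The first layer parametrizes the series $u+\xi_1u^p+\xi_2u^{p^2}+\cdots$. Let $Y_1$ be the zero locus of $\xi_1,\dots,\xi_{r-1}$, and let $Y_k=\varnothing$ for $k>1$.

A degeneration starting in $Y_1$ has the form $f=a_0u+a_ru^{p^r}+\cdots$. So its special fibre either lies in $Y_1$ or has degree at least $p^r$. The series $\varpi u+u^{p^r}$ attains that degree. Hence the sequence is admissible exactly when $d<p^r$.

Take $d=p^r$. A failing condition in Theorem~\ref{thm:general}(c) must come from a transitive abelian $A\le\Sigma_{p^r}$, which has order $p^r$. If $A$ is not elementary abelian, then some nontrivial character is a $p$-th power. Its mod $p$ Euler class is zero, so the Tate category vanishes. The only condition that fails is therefore the one for $(\bZ/p)^r$. So no bound on the rank of $A$ can be imposed in the Main Theorem.
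\end{Exa}

\subsection*{Chromatic examples}

\begin{Exa}[The sphere]
Let $R=S=\bS$. By \cite{HS98}, the image of $[z]$ depends only on the degree of $z$ and on the characteristic and height of $F_s$. Consider a degeneration of rank one in which the degree rises from $l$ to $k$. Steps~1 and~2 of Proposition~\ref{prop:lower} show that $k$ is a sum of $l$ powers of $p$, and that $F_s$ has a nonzero $p$-torsion point. So the special height is infinite or exceeds the generic height.

Conversely, take a formal group law with generic height $n$ and special height $n+1$, over a complete $V$ as in Step~1. It has points of every $p$-power order. Its quotients by cyclic subgroups realize any partition of $k$ into powers of $p$. Thus Theorem~\ref{thm:isogeny} reduces to \eqref{eq:ABHS}, the classification of \cite{ABHS}.
\end{Exa}

\begin{Exa}[$K$-theory]
Let $R=S=KU$. After a change of coordinates, the $f_i$ are endomorphisms of the multiplicative formal group. Let $\theta\in\pi_0(KU\otimes KU)$ be the ratio of the two Bott classes whose value on a cycle is $f'(0)$. For an integer $n\ge2$, put $\cI_1=\langle\cone(\theta-n)\rangle$ and $\cI_k=0$ for $k>1$.

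Over a domain of characteristic $p$, every endomorphism is defined over $\bF_p$, so its degree cannot rise. In characteristic zero, $f'(0)=n$ forces $f=[n]$. Its reduction modulo $p$ has degree $p^{v_p(n)}$. So the sequence is admissible if and only if $d<p^{v_p(n)}$ for every prime $p$ dividing $n$.
\end{Exa}

\end{document}
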